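\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\infty}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ph}{\varphi}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\td}{\tilde\delta}
\newcommand{\wE}{\widetilde E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Density spectra of self-similar Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
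Let $K\subset\R$ be a strongly separated self-similar set of dimension $s$, and let $D_*$ and $D^*$ be the sets of values of the lower and upper $s$-densities of its natural measure. Allaart and Kong analyzed these sets for the central Cantor set of ratio $\rho\le 0.3518\ldots$. We prove their dimension theorems for every $K$, and in particular for the whole range $0<\rho<1/2$: both spectra are compact sets of Hausdorff dimension $s$, and the dimension of each level set of the density equals the local dimension of the spectrum. If $K$ is symmetric, both spectra have infinitely many isolated points. None of the hypotheses can be omitted. Under the open set condition $D^*$ can contain an interval although $s=1/2$; in the plane $D_*$ can have dimension less than $s<1$; and without symmetry $D_*$ can have just one isolated point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

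Let $f_1,\dots,f_N$, $N\ge2$, be contracting similarities of $\R$ with ratios $r_1,\dots,r_N\in(0,1)$, and let $K$ be their attractor. The maps may reverse orientation. Unless stated otherwise we assume the \emph{strong separation condition}: the sets $f_i(K)$ are pairwise disjoint. Then $s:=\dim_HK$ satisfies $\sum_ir_i^s=1$ and $0<s<1$, and the self-similar measure $\mu$ with weights $r_i^s$ is the normalized restriction of $\mathcal H^s$ to $K$ (see \cite{Hut}). Writing $B(x,r)$ for the open ball, put
\[
\theta(x,r):=\frac{\mu(B(x,r))}{(2r)^s},\qquad
\Theta_*(x):=\liminf_{r\to0}\theta(x,r),\qquad
\Theta^*(x):=\limsup_{r\to0}\theta(x,r).
\]
We study the \emph{density spectra} $D_*:=\Theta_*(K)$ and $D^*:=\Theta^*(K)$.

The basic example is the central Cantor set $C_\rho$, $0<\rho<1/2$, generated by $x\mapsto\rho x$ and $x\mapsto\rho x+1-\rho$. For $\rho\le1/3$, Feng, Hua and Wen \cite{FHW} expressed both densities through a single quantity, which measures how closely the orbit of $x$ under the expanding map of $C_\rho$ approaches $\{0,1\}$. Wang, Wu and Xiong \cite{WWX} extended these formulas to $\rho\le\rho^*\approx0.3518$, and showed that the one for $\Theta^*$ changes beyond $\rho^*$. Kong, Li and Yao \cite{KLY} found formulas for $N$ equally spaced maps of ratio at most $N^{-2}$.

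Allaart and Kong \cite{AK} used the formulas for $\rho\le\rho^*$ to relate $D_*$ and $D^*$ to the kneading invariants of unimodal maps. They proved that both spectra have infinitely many isolated points and infinitely many accumulation points, that both have dimension $s$, and that the dimension of a level set is the local dimension of the spectrum. Their analysis describes densities only as long as those formulas hold. We prove all of these statements for every $\rho<1/2$, and the statements about dimension for every $K$.

The two densities can be treated together. Let $\Theta$ be either $\Theta_*$ or $\Theta^*$, and $D:=\Theta(K)$. For $z>0$ let $H(z):=[z,\f)$ if $\Theta=\Theta_*$ and $H(z):=(0,z]$ if $\Theta=\Theta^*$, and set
\[
L(z):=\{x\in K:\Theta(x)=z\},\qquad S(z):=\{x\in K:\Theta(x)\in H(z)\}.
\]
Let $d$ be $\inf D_*$ or $\sup D^*$, respectively. This is the value of $\Theta$ at $\mu$-almost every point. We begin with the topology of $D$.

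\begin{theorem}\label{main:topology}
The spectrum $D$ is compact and nowhere dense. It has infinitely many accumulation points, and $d$ is one of them. Furthermore:
\begin{enumerate}[{\rm(i)}]
\item A point $z\in D$ is isolated in $D$ if and only if $L(z)$ is countable. In that case every point of $L(z)$ has an eventually periodic coding.
\item If $K$ is symmetric about its midpoint, or if some $f_i$ reverses orientation, then $D$ has infinitely many isolated points. In particular, this holds for $K=C_\rho$ and all $0<\rho<1/2$.
\end{enumerate}
\end{theorem}

Next we compare subsets of the spectrum with the corresponding subsets of $K$.

\begin{theorem}\label{main:dimension}
\begin{enumerate}[{\rm(i)}]
\item We have $\dim_HD=s$. More generally,
\[
\dim_H(D\cap V)=\dim_H\{x\in K:\Theta(x)\in V\}\qquad\text{for every open }V\subseteq\R.
\]
\item For every $z>0$ we have $\dim_H(D\cap H(z))=\dim_HS(z)$. This number is less than $s$ unless $d\in H(z)$.
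\item The map $\delta:z\mapsto\dim_HS(z)$ is a devil's staircase: it is monotone, continuous, non-constant, and locally constant outside a compact Lebesgue null set.
\end{enumerate}
\end{theorem}

Let $E$ be the \emph{bifurcation set} of $\delta$, consisting of the points that have no neighborhood on which $\delta$ is constant.

\begin{theorem}\label{main:level}
For every $z\in D$,
\[
\dim_HL(z)=\lim_{\ep\to0}\dim_H\big(D\cap(z-\ep,z+\ep)\big).
\]
Furthermore:
\begin{enumerate}[{\rm(i)}]
\item $E$ is a Cantor set, $d\in E\subseteq D$, and $\dim_HE=s$.
\item If $z\in E$, then $\dim_HL(z)=\dim_HS(z)=\lim_{\ep\to0}\dim_H\big(E\cap(z-\ep,z+\ep)\big)$.
\end{enumerate}
\end{theorem}

One might hope that these theorems hold for all self-similar sets of dimension $s<1$ with the open set condition, in any Euclidean space. They do not.

\begin{theorem}\label{main:sharp}
\begin{enumerate}[{\rm(i)}]
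\item If $K\subset\R$ satisfies only the open set condition and $s<1$, then $\dim_HD\ge s$. However, there is such a set with $s=1/2$ for which $D^*$ contains an interval.
\item The strongly separated planar set $C_{1/16}\times C_{1/16}$ has $s=1/2$ and $\dim_HD_*\le1/4$.
\item For the strongly separated set generated by $x\mapsto x/9$ and $x\mapsto(4x+5)/9$, the spectrum $D_*$ has exactly one isolated point.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not describe $D$ explicitly, as \cite{AK} does for $\rho\le\rho^*$. Instead we show that $D$ is, after a change of variable, the one-sided Lagrange spectrum of a piecewise affine function, and we analyze all such spectra. Several ingredients have precedents.

Excursions from a subshift, as in Section \ref{sec:excursions}, are a standard way to bound Lagrange spectra from below; see Cerqueira, Matheus and Moreira \cite{CMM}, and Moreira and Silva Villamil \cite{MV}. Kaneko and Steiner \cite{KS} proved that one-sided spectra defined by cylinder orders are closed. Points of a level set are built from longer and longer blocks also in \cite{AK}. For expanding interval maps with finitely many holes, continuity of the dimension of the survivor set is due to Raith \cite{Raith}; we give a direct proof in our setting, in the spirit of Hofbauer \cite{Hof}, because the same argument is needed for $E$. The special role of touching pieces with incommensurable ratios was discovered by Ayer and Strichartz \cite{AS} for intervals of maximal density.
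\end{remark}

Section \ref{sec:prelim} contains the reduction to a piecewise affine function, and Section \ref{sec:excursions} the basic lower bound for its spectrum. Level sets are treated in Section \ref{sec:level}, the bifurcation set in Section \ref{sec:survivor}, and isolated points in Section \ref{sec:isolated}. In Section \ref{sec:proofs} we deduce the main theorems and give the three examples.

\section{Preliminaries}\label{sec:prelim}

Rescaling $K$ multiplies all densities by a constant, so we assume $\diam K=1$. Let $\A:=\{1,\dots,N\}$, $\rmin:=\min r_i$ and $\rmax:=\max r_i$. For a word $u=u_1\dots u_n$ over $\A$ write $|u|=n$, $f_u:=f_{u_1}\circ\dots\circ f_{u_n}$ and $r_u:=r_{u_1}\cdots r_{u_n}$, and call $K_u:=f_u(K)$ a \emph{cylinder} of level $n$. We identify a point $x\in K$ with its coding $x_1x_2\dots$, put $x|n:=x_1\dots x_n$, and let $T:K\to K$ be the shift. By convention $\dim_H\emptyset=0$.

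There is a constant $Q\ge1$ such that
\begin{equation}\label{eq:regular}
Q^{-1}r^s\le\mu(B(x,r))\le Qr^s\qquad(x\in K,\ 0<r\le1).
\end{equation}
In particular $\mu$ has no atoms and $\theta$ is continuous. Let $\Delta:=\min_{i\ne j}\dist(K_i,K_j)\in(0,1)$. Then $\dist(K_u,K\setminus K_u)\ge\Delta r_u$, and therefore
\begin{equation}\label{eq:scaling}
\theta(f_u(y),r_ur)=\theta(y,r)\qquad(y\in K,\ 0<r\le\Delta).
\end{equation}

\subsection{Reduction to a piecewise affine function}
We first show that only balls whose boundary lies next to a wide empty annulus matter.

\begin{lemma}\label{lem:annulus}
There is $\eta\in(0,1)$ with the following property. For $x\in K$ and $0<r\le1/2$ there are $r^-\in[r/2,r]$ and $r^+\in[r,2r]$ such that $\theta(x,r^-)\le\theta(x,r)\le\theta(x,r^+)$, and the set $\Sigma:=\{|y-x|:y\in K\}$ misses both $((1-\eta)r^-,r^-)$ and $(r^+,(1+\eta)r^+)$.
\end{lemma}

\begin{proof}
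By \eqref{eq:regular}, $\Sigma\cap[0,2r)$ is covered by $O(\ep^{-s})$ intervals of length $\ep r$, uniformly in $x$ and $r$. Since $s<1$, we can fix $\ep$ so that their total length is less than $r/4$. Hence, for a constant $\kappa>0$, there are intervals $(a,a+\kappa r)\subset[r,2r]$ and $(b-\kappa r,b)\subset[r/2,r]$ that miss $\Sigma$. On both of them $\theta(x,\cdot)$ is strictly decreasing. Let $r^+$ maximize $\theta(x,\cdot)$ on $[r,a+\kappa r]$, and let $r^-$ minimize it on $[b-\kappa r,r]$. Then $r^+\le a$ and $r^-\ge b$.

Suppose $y\in K$ and $|y-x|=r^\pm\pm\zeta$ with $0<\zeta\le\kappa r/2$. The radius $r^\pm\pm2\zeta$ lies in the interval over which $r^\pm$ is extremal, and $B(y,\zeta)$ lies in the annulus between these two radii. Thus
\[
Q^{-1}\zeta^s\le\mu(B(y,\zeta))\le\mu(B(x,r^\pm))\,\big|(1\pm2\zeta/r^\pm)^s-1\big|\le Q(r^\pm)^s\,\frac{2\zeta}{r^\pm}.
\]
So $(\zeta/r^\pm)^{1-s}\ge(2Q^2)^{-1}$, and $\eta:=\min\{\kappa/4,(2Q^2)^{-1/(1-s)}\}$ works.
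\end{proof}

Call a function $\ph:\R\to\R$ \emph{tame} if it is continuous and piecewise affine with finitely many pieces, none of slope zero. A tame function is Lipschitz, has fibers of bounded cardinality, and preserves the Hausdorff dimension of sets. The maximum of finitely many tame functions is tame.

Put $\chi(z):=z^{-1/s}$ if $\Theta=\Theta_*$, and $\chi(z):=-z^{-1/s}$ if $\Theta=\Theta^*$. In both cases
\begin{equation}\label{eq:chi}
\chi(\Theta(x))=\limsup_{r\to0}\chi(\theta(x,r)).
\end{equation}

\begin{proposition}\label{prop:reduction}
There is a tame function $\ph$ such that
\begin{enumerate}[{\rm(i)}]
\item for each $y\in K$ there is $R\in(0,\Delta]$ with $\ph(y)=\chi(\theta(y,R))$;
\item $\chi(\Theta(x))=\limsup_{n\to\f}\ph(T^nx)$ for all $x\in K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r_0:=\Delta/(4Q^{2/s})$, $J:=[\rmin r_0,r_0]$ and $\ep:=\eta\rmin r_0/4$. Partition $K$ into finitely many compact \emph{cells} of diameter less than $\ep$ with disjoint convex hulls. For a cell $Y$, a point $x\in Y$ and $r\in J$, consider the set
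\[
A:=K\cap B(x,r^-)\quad\text{if }\Theta=\Theta_*,\qquad A:=K\cap\overline{B(x,r^+)}\quad\text{if }\Theta=\Theta^*.
\]
We have $A\ne K$ because $\diam A\le4r_0<1$. Since $\eta r^\pm\ge2\ep$, Lemma \ref{lem:annulus} gives
\begin{equation}\label{eq:sep}
\dist(x,K\setminus A)\ge\max_{a\in A}|x-a|+2\ep.
\end{equation}
Hence $A$ is a union of cells, one of which is $Y$. So the family $\mathcal F(Y)$ of the sets $A$ obtained from all $x\in Y$ and $r\in J$ is finite. Put
\[
R_A(y):=\dist(y,K\setminus A)\quad\text{if }\Theta=\Theta_*,\qquad R_A(y):=\max_{a\in A}|y-a|\quad\text{if }\Theta=\Theta^*.
\]
On the convex hull of $Y$, the function $R_A$ is positive and has at most two affine pieces, of slopes $\pm1$. By \eqref{eq:sep}, $\mu(B(y,R_A(y)))=\mu(A)$ for every $y\in Y$. In the first case \eqref{eq:regular} yields $Q^{-1}R_A(x)^s\le\mu(A)\le Qr_0^s$, and in the second $R_A(x)\le2r_0$. In both cases $R_A(x)\le\Delta/2$, so $R_A\le\Delta$ on $Y$.

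On the convex hull of $Y$ define
\[
\ph(y):=\max_{A\in\mathcal F(Y)}\chi\Big(\frac{\mu(A)}{(2R_A(y))^s}\Big).
\]
Each term is a nonzero constant multiple of $R_A(y)$. Hence $\ph$ extends to a tame function on $\R$, and (i) holds. Moreover $R_A(x)\ge r^-$ in the first case and $R_A(x)\le r^+$ in the second, so
\begin{equation}\label{eq:dominate}
\chi(\theta(x,r))\le\ph(x)\qquad(x\in K,\ r\in J).
\end{equation}
The inequality ``$\ge$'' in (ii) follows from (i), \eqref{eq:scaling} and \eqref{eq:chi}. Conversely, every small radius equals $r_{x|n}r$ for some $r\in J$ and some large $n$, so ``$\le$'' follows from \eqref{eq:scaling} and \eqref{eq:dominate}.
\end{proof}

For a tame function $\ph$ with Lipschitz constant $\Lambda$, define
\[
\ell(x):=\limsup_{n\to\f}\ph(T^nx),\qquad\Ga:=\ell(K),\qquad P(t):=K\cap\ph^{-1}(t),\qquad t^*:=\max_K\ph.
\]
Each $P(t)$ is finite, and $\Ga$ is contained in the compact Lebesgue null set $\ph(K)$. Almost every orbit is dense in $K$, so $\ell=t^*$ holds $\mu$-almost everywhere. In Sections \ref{sec:excursions}--\ref{sec:survivor}, $\ph$ is an arbitrary tame function.

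\subsection{Subshifts of finite type}
A \emph{block set} is a nonempty set $U$ of words of the same positive length. We write $U^n$, $U^*$ and $K^U$ for the sets of $n$-fold, finite and infinite concatenations of its words. The dimension of $K^U$ is the solution $\al$ of $\sum_{u\in U}r_u^\al=1$. The set $\bigcup_{j\ge0}T^jK^U$ is compact, and we denote the maximum of $\ph$ on it by $\Phi(U)$.

View a set $G\subseteq\A^{n+1}$ as a directed graph, in which $w$ is an edge from $w_1\dots w_n$ to $w_2\dots w_{n+1}$. The points of $K$ whose subwords of length $n+1$ all lie in $G$ form a \emph{subshift of finite type} (SFT) $X_G$. It is \emph{irreducible} if $G$ is nonempty and strongly connected. In general, the strongly connected components of $G$ that contain an edge give the \emph{components} of $X_G$.

Let $W=X_G$ be irreducible, and let $c$ be a word with $|c|\ge n$ and $K_c\cap W\ne\emptyset$. A \emph{loop} of $W$ at $c$ is a nonempty word $u$ such that $uc$ begins with $c$ and $K_{uc}\cap W\neq\emptyset$. Loops at $c$ exist, and every infinite concatenation of them lies in $W\cap K_c$.

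By \cite{MW}, $\dim_HW$ is the number $\al$ for which the adjacency matrix of $G$, with weight $r_{w_1}^\al$ on the edge $w$, has spectral radius $1$. Together with Perron--Frobenius theory (see \cite[Chapter 4]{LM}) this gives the following standard facts.
\begin{enumerate}
\item[(F1)] The components of an SFT $X$ are closed and pairwise disjoint. Every orbit in $X$ eventually stays in one component. If an irreducible SFT or a set $K^U$ is contained in $X$, then it lies in one component.
\item[(F2)] If $W$ and $c$ are as above and $0\le\al<\dim_HW$, there is a block set $U$ of loops at $c$ with $\sum_{u\in U}r_u^\al>1$.
\item[(F3)] An irreducible SFT of dimension zero is a periodic orbit. If an irreducible SFT has positive dimension, every SFT properly contained in it has smaller dimension.
\end{enumerate}

\section{Excursions from a subshift}\label{sec:excursions}

The maximum of $\ph$ can be lowered by discarding very few words.

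\begin{lemma}\label{lem:prune}
For every block set $U$ there are sets $F_n\subseteq U^n$ such that $\#(U^n\setminus F_n)=O(n)$, and $\Phi(F_n)<\Phi(U)$ whenever $F_n\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $l$ be the length of the words of $U$, and $P:=P(\Phi(U))$. Obtain $F_n$ by deleting from $U^n$ every word that occurs in $p|2nl$ for some $p\in P$. At most $(nl+1)\#P$ words are deleted. The first $2nl$ digits of any point of $\bigcup_jT^jK^{F_n}$ contain a word of $F_n$, so this compact set misses $P$.
\end{proof}

If an orbit leaves $K^F$ only by inserting one suitable word, then $\ell$ records the digits that follow this word.

\begin{lemma}\label{lem:excursion}
Let $F\subseteq U$ be block sets and $\Phi(F)\le t_0<\Phi(U)$. There are a word $w\in U^*$ and a tame function $M$, with $M>t_0$ on $K$, such that:
\begin{enumerate}[{\rm(i)}]
\item if $z\in K^F$ and $v_i\in F^i$ is a prefix of $z$ for each $i$, then $\ell(wv_1wv_2w\dots)=M(z)$; in particular $M(K^F)\subseteq\ell(K^U)$;
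\item if $v\in F^*$ and $z=(vw)^\f$, then $\ell(z)=M(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t_1\in(t_0,\Phi(U))$. There is $w'\in U^*$ with a nonempty suffix $u'$ such that $\ph>t_1$ on $K_{u'}$. Choose $a\in F$ and $k$ with $\Lambda\rmax^k<t_1-t_0$, and put
\[
w:=a^kw',\qquad M(z):=\max\{\ph(f_u(z)):u\text{ is a nonempty suffix of }w\}.
\]
Then $M$ is tame and $M>t_1$ on $K$.

Let $x=wv_1wv_2\dots$ with arbitrary $v_i\in F^*$. If $T^jx$ starts inside $v_i$, then it shares its first $k$ digits with a shift of $v_ia^\f\in K^F$, so $\ph(T^jx)<t_1$. The maximum of $\ph(T^jx)$ over the shifts that start inside the $i$th inserted copy of $w$ is $M(v_iwv_{i+1}w\dots)>t_1$. Hence $\ell(x)=\limsup_iM(v_iwv_{i+1}w\dots)$, which gives (i) and (ii).
\end{proof}

\begin{proposition}\label{prop:top}
If $W$ is an irreducible SFT of positive dimension and $t_0<\max_W\ph$, then $\dim_H\big(\ell(W)\cap(t_0,\f)\big)\ge\dim_HW$.
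\end{proposition}

\begin{proof}
Let $0<\al<\dim_HW$. Choose a long word $c$ such that $K_c$ meets $W$ and $\ph>t_0$ on $K_c$, and take $U$ from (F2). Then $K^U\subseteq W$ and $\Phi(U)>t_0$. The sets of Lemma \ref{lem:prune} satisfy
\[
\sum_{u\in F_n}r_u^\al\ge\Big(\sum_{u\in U}r_u^\al\Big)^n-O(n)>1
\]
for large $n$, so that $\dim_HK^{F_n}>\al$. Apply Lemma \ref{lem:excursion} to $F_n\subseteq U^n$ and the number $\max\{t_0,\Phi(F_n)\}$. It gives a subset $M(K^{F_n})$ of $\ell(W)\cap(t_0,\f)$ of dimension greater than $\al$.
\end{proof}

\section{The level sets of $\ell$ and the local dimension of $\Ga$}\label{sec:level}

Fix $t\in\R$, and let $G_n:=\{w\in\A^{n+1}:\min_{K_w}\ph\le t\}$ for $n\ge1$. For $p\in P(t)$ let $W_n(p)$ be the component of $X_{G_n}$ whose graph contains the vertex $p|n$, and put $W_n(p):=\emptyset$ if there is none. Since $X_{G_{n+1}}\subseteq X_{G_n}$, (F1) gives $W_{n+1}(p)\subseteq W_n(p)$. Also,
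\begin{equation}\label{eq:near}
\ph\le t+\Lambda\rmax^n\ \text{ on }W_n(p),\qquad\ph\ge t-\Lambda\rmax^n\ \text{ on }K_{p|n}.
\end{equation}
Put
\[
W_n:=\bigcup_{p\in P(t)}W_n(p),\qquad h(t):=\lim_{n\to\f}\dim_HW_n.
\]

\begin{lemma}\label{lem:trap}
For each $n$ there is $\ep>0$ such that, whenever $|\ell(x)-t|<\ep$, the orbit of $x$ eventually stays in $W_n$. In particular $\ell(x)\in\ph(W_n)$ for such $x$.
\end{lemma}

\begin{proof}
By compactness, choose $\ep$ so that $\ph\ge t+\ep$ on $K_w$ for all $w\in\A^{n+1}\setminus G_n$, and $|\ph-t|\ge\ep$ on $K\setminus\bigcup_{p\in P(t)}K_{p|n}$. If $|\ell(x)-t|<\ep$, then a tail of $x$ is a path in $G_n$ that visits some vertex $p|n$, $p\in P(t)$, infinitely often. After its first visit, this path stays in the strongly connected component of $p|n$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $p\in P(t)$ and suppose $W_n(p)\neq\emptyset$ for all $n$. Then $t\in\Ga$ and $\dim_H\ell^{-1}(t)\ge\lim_n\dim_HW_n(p)$. If $\dim_HW_n(p)>0$ for all $n$, then $\ell^{-1}(t)$ is uncountable.
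\end{lemma}

\begin{proof}
For each $n$ choose a block set $U_n$ of loops of $W_n(p)$ at $p|n$, of length $l_n$ say, and put $k_n:=nl_{n+1}$. Let $Z$ be the set of points formed by $k_1$ words from $U_1$, followed by $k_2$ words from $U_2$, and so on. For $n'\ge n$, the words of $U_{n'}$ are also loops of $W_n(p)$ at $p|n$. So a tail of $x\in Z$ that starts with a block from $U_n$ lies in $W_n(p)\cap K_{p|n}$. By \eqref{eq:near}, $\ell=t$ on $Z$. If all $W_n(p)$ have positive dimension, (F2) lets us take $\#U_n\ge2$, and then $Z$ is uncountable.

Now let $0<\al<\lim_n\dim_HW_n(p)$, and choose $U_n$ with $\sum_{u\in U_n}r_u^\al>1$. Selecting the blocks independently, with probabilities proportional to $r_u^\al$, gives a probability measure $\nu$ on $Z$. It satisfies $\nu(K_v)\le r_v^\al$ for every prefix $v$ made of complete blocks. Given $x\in Z$ and a small $r$, let $v$ be the longest such prefix of $x$ with $\Delta r_v\ge r$. Then $\nu(B(x,r))\le r_v^\al$. By the choice of $k_n$, the block following $v$ has length $o(|v|)$, so $\log r_v/\log r\to1$ as $r\to0$, uniformly in $x$. The mass distribution principle yields $\dim_HZ\ge\al$.
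\end{proof}

\begin{proposition}\label{prop:level}
For every $t\in\R$, writing $I_\ep:=(t-\ep,t+\ep)$, we have
\[
\dim_H\ell^{-1}(t)=\lim_{\ep\to0}\dim_H\ell^{-1}(I_\ep)=\lim_{\ep\to0}\dim_H(\Ga\cap I_\ep)=h(t).
\]
Consequently $\dim_H(\Ga\cap V)=\dim_H\ell^{-1}(V)$ for every open set $V\subseteq\R$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:trap}, each of the first three quantities is at most $\dim_HW_n$ for every $n$, and so at most $h(t)$. Suppose $h(t)>0$. As $P(t)$ is finite, some $p\in P(t)$ has $\dim_HW_n(p)\ge h(t)$ for all $n$. By Lemma \ref{lem:realize}, the first two quantities are at least $h(t)$. Given $\ep>0$, \eqref{eq:near} shows that $\max_{W_n(p)}\ph\in I_\ep$ for large $n$. Proposition \ref{prop:top} then gives $\dim_H(\Ga\cap I_\ep)\ge h(t)$.

Every open cover of $V$ has a countable subcover. Hence both dimensions in the last statement equal $\sup_{t\in V}h(t)$.
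\end{proof}

\begin{proposition}\label{prop:topology}
The set $\Ga$ is compact. If $t$ is isolated in $\Ga$, then all points of $\ell^{-1}(t)$ are eventually periodic. If $t$ is an accumulation point of $\Ga$, then $\ell^{-1}(t)$ is uncountable.
\end{proposition}

\begin{proof}
Let $t\in\overline\Ga$. By Lemma \ref{lem:trap} every $W_n$ is nonempty, so some $p\in P(t)$ has $W_n(p)\ne\emptyset$ for all $n$. Thus $t\in\Ga$ by Lemma \ref{lem:realize}.

Suppose $\dim_HW_n=0$ for some $n$. Then $W_n$ is finite by (F3). By Lemma \ref{lem:trap}, $t$ is isolated and all points of $\ell^{-1}(t)$ are eventually periodic. Otherwise some $p\in P(t)$ has $\dim_HW_n(p)>0$ for all $n$. Then $\ell^{-1}(t)$ is uncountable by Lemma \ref{lem:realize}. Moreover, by \eqref{eq:near} and Proposition \ref{prop:top}, every neighborhood of $t$ meets $\Ga$ in a set of positive dimension, so $t$ is not isolated.
\end{proof}

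\section{Survivor sets and the bifurcation set}\label{sec:survivor}

Define
\[
X(t):=\{x\in K:\ph(T^jx)\le t\ \ \forall j\ge0\},\qquad\td(t):=\dim_H\{x\in K:\ell(x)\le t\},
\]
and let $\wE$ be the bifurcation set of $\td$. We will use the Hausdorff--Cantelli lemma in the following form: if a family of words satisfies $\sum_ur_u^\al<\f$, then the points with infinitely many prefixes in the family form a set of dimension at most $\al$.

\begin{lemma}\label{lem:right}
We have $\td(t)=\dim_HX(t)$, and $\td$ is right continuous.
\end{lemma}

\begin{proof}
Let $\al>\dim_HX(t)$. The compact set $X(t)$ is covered by finitely many cylinders $K_u$ with $\sum r_u^\al<1$. Cylinders are open in $K$, so they also cover $X(t')$ for some $t'>t$. By invariance, every point of $X(t')$ is an infinite concatenation of these words $u$, whence $\dim_HX(t')\le\al$. Thus $t\mapsto\dim_HX(t)$ is right continuous. It remains to note that
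\[
X(t)\subseteq\{\ell\le t\}\subseteq\bigcup_{j\ge0}T^{-j}X(t')\qquad\text{for all }t'>t.\qedhere
\]
\end{proof}

Given a word $c$, call a nonempty word $u$ \emph{$t$-safe at $c$} if $uc$ begins with $c$, and $\ph<t$ on $K_v$ for every suffix $v$ of $uc$ with $|v|>|c|$. A concatenation of such words is again $t$-safe at $c$, and a block set $U$ of such words satisfies $\Phi(U)<t$. Let
\[
\delta_c(t):=\sup\{\dim_HK^U:U\text{ is a block set of words that are $t$-safe at }c\},
\]
where $\sup\emptyset:=0$. Then $\delta_c\le\td$, and $\delta_c$ is non-decreasing. It is also left continuous, since a $t$-safe word is $t'$-safe for some $t'<t$.

\begin{lemma}\label{lem:safe}
For each $\al>0$ there is $n$ such that $\td(t)=\max_{c\in\A^n}\delta_c(t)$ whenever $\td(t)>\al$.
\end{lemma}

\begin{proof}
Call a word $v$ \emph{critical} if $\min_{K_v}\ph\le t\le\max_{K_v}\ph$. The convex hull of $K_v$ then contains one of the boundedly many points of $\ph^{-1}(t)$. Consider the words $v$ of length $m$ for which this hull contains a given point and $2^{-k-1}<r_v\le2^{-k}$. Their cylinders are disjoint, have measure at least $2^{-(k+1)s}$, and lie in an interval of length $2^{1-k}$. By \eqref{eq:regular} their number is bounded. Only $O(m)$ values of $k$ occur, so there are $O(m)$ critical words of length $m$, uniformly in $t$. We can therefore choose $n$, independent of $t$, with
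\begin{equation}\label{eq:critical}
\sum_{v\text{ critical},\ |v|>n}r_v^\al<1.
\end{equation}

Let $x\in X(t)$. Call $m\ge n$ \emph{good} if no suffix of $x|m$ of length greater than $n$ is critical. For each such suffix $v$, the cylinder $K_v$ contains a shift of $x$, so $\min_{K_v}\ph\le t$. Hence, if $m$ is good, then $\ph<t$ on all these cylinders.

Suppose no $m>m_0$ is good, where $m_0\ge n$. Removing critical suffixes repeatedly, we can write every prefix of $x$ as a word of length at most $m_0$ followed by critical words of length greater than $n$. By \eqref{eq:critical}, the sum of $r_u^\al$ over all words $u$ of this form is finite. So the points with only finitely many good $m$ form a set of dimension at most $\al$.

For any other $x\in X(t)$, there is $c\in\A^n$ such that $x|m$ ends in $c$ for infinitely many good $m$. If $m<m'$ are two of these, then $x_{m-n+1}\dots x_{m'-n}$ is $t$-safe at $c$. Thus $T^{m-n}x$ has infinitely many prefixes that are $t$-safe at $c$. With $\beta:=\delta_c(t)$, the $t$-safe words at $c$ of any one length satisfy $\sum r_u^\beta\le1$. Summing over all lengths gives $\sum r_u^{\beta'}<\f$ for each $\beta'>\beta$. So these points $x$ form a set of dimension at most $\delta_c(t)$.

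We have shown that $\dim_HX(t)\le\max\{\al,\max_{c\in\A^n}\delta_c(t)\}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:staircase}
The function $\td$ is continuous, $\td(t)=\dim_H(\Ga\cap(-\f,t])$ for all $t$, and $\td(t)<s$ if and only if $t<t^*$. The set $\wE$ is a Cantor set with $t^*\in\wE\subseteq\Ga$, and $h(t)=\td(t)$ for $t\in\wE$.
\end{proposition}

\begin{proof}
If $\td(t)>0$, Lemma \ref{lem:safe} gives a word $c$ with $\td(t)=\delta_c(t)=\delta_c(t-)\le\td(t-)$. Together with Lemma \ref{lem:right} this proves continuity. By Proposition \ref{prop:level},
\[
\dim_H(\Ga\cap(-\f,t])=\dim_H(\Ga\cap(-\f,t))=\dim_H\{\ell<t\}=\td(t-)=\td(t).
\]
Clearly $\td(t^*)=s$. If $t<t^*$, then $X(t)$ lies in an SFT different from $K$, so $\td(t)<s$ by (F3). Hence $t^*\in\wE$.

The set $\wE$ is closed, and it has no isolated points because $\td$ is continuous. It is contained in the compact null set $\Ga$, because $\{\ell\le t\}$ does not change on a complementary interval of $\Ga$. Finally, if $t\in\wE$, then $\td(t-\ep)<\td(t+\ep)$, which forces $\dim_H(\Ga\cap(t-\ep,t+\ep))=\td(t+\ep)$. Letting $\ep\to0$ gives $h(t)=\td(t)$.
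\end{proof}

\begin{proposition}\label{prop:bifurcation}
For every $t\in\wE$ we have $\lim_{\ep\to0}\dim_H(\wE\cap(t-\ep,t+\ep))=\td(t)$. In particular $\dim_H\wE=s$.
\end{proposition}

\begin{proof}
The upper bound follows from $\wE\subseteq\Ga$ and Proposition \ref{prop:staircase}. For the lower bound it suffices to show that
\[
0<\al<\td(t_1)<\td(t_2)\quad\Longrightarrow\quad\dim_H(\wE\cap(t_1,t_2))\ge\al.
\]
Take $n$ from Lemma \ref{lem:safe}. The finitely many sets
\[
V_c:=\{\td(t):t\in[t_1,t_2],\ \delta_c(t)=\td(t)\},\qquad c\in\A^n,
\]
cover $[\td(t_1),\td(t_2)]$, so some $V_c$ is dense in an open subinterval $V$. Let $J:=\td^{-1}(V)$, an open subinterval of $(t_1,t_2)$. For $t\in J$, monotonicity gives $\delta_c(t)\ge\sup\big(V_c\cap(0,\td(t))\big)=\td(t)$. Thus $\delta_c=\td$ on $J$. From now on, ``safe'' means safe at this word $c$.

Pick $t_3<t_4$ in $J$ with $\td(t_3)<\td(t_4)$. Choose a block set $F$ of $t_3$-safe words with $\dim_HK^F>\al$, and a block set $U$ of $t_4$-safe words with $\dim_HK^U>\td(t_3)$. Replacing $F$ and $U$ by powers with equal word length, and then $U$ by $U\cup F$, we may assume $F\subseteq U$. Since $K^U\not\subseteq X(t_3)$, we have $\Phi(F)<t_3<\Phi(U)<t_4$. Lemma \ref{lem:excursion} provides a set $M(K^F)\subset(t_3,t_4)$ of dimension greater than $\al$. We claim that it lies in $\wE$.

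Let $t=M(z)$ with $z\in K^F$, and let $t_3<t'<t<t''<t_4$ with $t',t''\notin\ph(K)$. Such $t'$ and $t''$ exist arbitrarily close to $t$. The sets $\{\ph\le t'\}$ and $\{\ph\le t''\}$ are open and closed in $K$, so $X(t')$ and $X(t'')$ are SFTs. Let $W'\subseteq W''$ be their components containing $K^F$. Any block set $U'$ of $t'$-safe words can be merged with $F$ as above, so $K^{U'}\subseteq W'$ by (F1). Hence $\dim_HW'\ge\delta_c(t')=\td(t')$.

The point $x=wv_1wv_2\dots$ of Lemma \ref{lem:excursion}(i) has $\ell(x)=t<t''$, so its orbit eventually stays in a component of $X(t'')$. The orbit accumulates at $z$, so this component is $W''$. Since $\ell(x)>t'$, it follows that $W''\ne W'$. By (F3),
\[
\td(t'')\ge\dim_HW''>\dim_HW'\ge\td(t').
\]
Therefore $t\in\wE$.
\end{proof}

\section{Isolated points}\label{sec:isolated}

In this section $\ph$ is the function of Proposition \ref{prop:reduction}. Isolated values of $\ell$ will come from periodic orbits that reverse orientation. The difficulty is that another affine piece of $\ph$ might produce the same value at an unrelated point of $K$. We rule this out by a rigidity lemma, which rests on the following special case of a theorem in \cite[Section 4]{EKM}.

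\begin{theorem}[Elekes, Keleti and M\'ath\'e]\label{thm:EKM}
Let $K$ be a strongly separated self-similar set with natural measure $\mu$, and let $g$ be a similarity. If $\mu(K\cap g(K))>0$, then $K\cap g(K)$ has nonempty interior relative to $K$.
\end{theorem}

Call $y\in K$ a \emph{$k$-rich point} for a set $Z\subseteq K$ if $Z$ meets $K_{(y|m)u}$ for all $m\ge0$ and $u\in\A^k$. Call $Z$ \emph{$k$-rich} if every cylinder of level $k$ contains such a point.

\begin{lemma}\label{lem:rigid}
There is $k$ with the following property. If $Z$ is $k$-rich and $g$ is a similarity with $g(Z)\subseteq K$, then $g$ maps some cylinder that meets $Z$ onto a relatively open subset of $K$.
\end{lemma}

\begin{proof}
Suppose $(Z_k,g_k)$ is a counterexample for each $k$. It remains one if we replace $g_k$ by $f_u^{-1}\circ g_k$, where $K_u$ is the smallest cylinder containing $g_k(Z_k)$. So we may assume $\diam g_k(Z_k)\ge\Delta$. Since $Z_k$ meets every cylinder of level $k$, a subsequence of $(g_k)$ converges to a similarity $g$ with $g(K)\subseteq K$. We work along this subsequence.

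We have $\mu(g(K))=|g'|^s>0$, so by Theorem \ref{thm:EKM} the set $g(K)$ contains a nonempty relatively open subset $V$ of $K$. Choose a cylinder $K_v\subseteq g^{-1}(V)$. Then $g(K_v)$ is compact and open in $K$, so it has positive distance from the rest of $K$. Hence, for large $k$, the map $g^{-1}\circ g_k$ sends $Z_k\cap K_v$ into $K_v$. Write this map as $x\mapsto x+e(x)$, and take $k>|v|$ so large that
\[
|e|\le\Delta r_v/2\ \text{ on }K,\qquad|e'|\le\rmin\Delta/4,\qquad\rmax^k<\rmin\Delta/4.
\]

Let $y\in K_v$ be a $k$-rich point for $Z_k$, and suppose $e(y)>0$. Let $u$ be the longest prefix of $y$ with $e(y)\le\Delta r_u/2$. Then $K_u\subseteq K_v$ and $e(y)>\rmin\Delta r_u/2$, so
\[
\rmin\Delta r_u/4<e<\Delta r_u\qquad\text{on }K_u.
\]
There is $z\in Z_k\cap K_u$ within $\rmax^kr_u$ of $\max K_u$. The point $z+e(z)$ of $K$ then lies in the interval $(\max K_u,\max K_u+\Delta r_u)$. This is impossible, as that interval misses $K$. Using $\min K_u$ we exclude $e(y)<0$ in the same way.

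So the affine map $e$ vanishes at all $k$-rich points in $K_v$, of which there are at least two. Thus $g_k=g$, and the cylinder $K_v$ shows that $(Z_k,g_k)$ is not a counterexample.
\end{proof}

\begin{proposition}\label{prop:isolated}
If some $f_i$ reverses orientation, then every interval $(t_0,t^*)$ with $t_0<t^*$ contains an isolated point of $\Ga$.
\end{proposition}

\begin{proof}
\emph{Step 1: a rich subsystem.} Take $k$ from Lemma \ref{lem:rigid}, and $F_n\subseteq\A^n$ from Lemma \ref{lem:prune} with $U=\A$. Call $a\in\A^n$ \emph{robust} if $F_n$ contains every word that agrees with $a$ outside $k$ consecutive positions. Only $O(n^2)$ words are not robust. So we can fix a large odd $n$ such that every word of length $k$ is a prefix of a robust word. Put $F:=F_n$. If $a$ is robust, then $a^\f$ is a $k$-rich point for $K^F$. Hence $K^F$ is $k$-rich.

Moreover, $f_a$ reverses orientation for some $a\in F$. If all $f_i$ reverse orientation, this holds because $n$ is odd. Otherwise we change one digit of a robust word if necessary.

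\emph{Step 2: choice of the value.} Since $\Phi(F)<t^*$, we may assume $t_0\ge\Phi(F)$. Apply Lemma \ref{lem:excursion} to $F\subseteq\A^n$ to obtain $w$ and $M$. As $K^F$ is infinite and $M$ is finite-to-one, there is an open interval $I$ meeting $K^F$ such that $M$ is affine on $I$, $M(I)\subseteq(t_0,t^*)$, and $M(I)$ contains no value taken by $\ph$ at a corner. There are then similarities $g_1,\dots,g_q$ with
\[
\ph^{-1}(M(z))=\{g_1(z),\dots,g_q(z)\}\qquad(z\in I).
\]
We claim that there is $v\in F^*$ such that $K_v\subset I$ and, for each $j$,
\begin{equation}\label{eq:alternative}
g_j(K_v)\cap K=\emptyset\qquad\text{or}\qquad g_j(K_v)\text{ is a relatively open subset of }K.
\end{equation}
Start with any $v\in F^*$ such that $K_v\subset I$. Both alternatives persist when $v$ is extended, so we can treat the indices $j$ one at a time. If $g_j\circ f_v$ sends some point of $K^F$ outside $K$, appending a long prefix of this point to $v$ gives the first alternative. Otherwise Lemma \ref{lem:rigid}, applied to $K^F$ and $g_j\circ f_v$, gives an extension of $v$ in $F^*$ that satisfies the second. This proves the claim.

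By Step 1 we may extend $v$ once more, if necessary, so that $f_{vw}$ reverses orientation. Put $z:=(vw)^\f$ and $t:=M(z)=\ell(z)\in(t_0,t^*)$. The periodic orbit of $z$ contains a point $p\in P(t)$. We have $p=u^\f$ for a cyclic permutation $u$ of $vw$, so $f_u$ fixes $p$ and reverses orientation. Also, $\ph$ is affine near $p$.

\emph{Step 3: $t$ is isolated.} We show that there is $\gamma>0$ such that every $p'\in P(t)$ has the following property:
\begin{enumerate}
\item[$(*)$] for all $y\in K\setminus\{p'\}$ near $p'$ there is a radius $r(y)$ with $\chi(\theta(y,r(y)))\ge t+\gamma$, and $r(y)\to0$ as $y\to p'$.
\end{enumerate}
First let $p'=p$. Choose $b>0$ so that $\ph$ is affine on $[p-b,p+b]$ and $K\cap[p-b,p+b]\subseteq K_u$. The points $y_i:=f_u^{-i}(y)$ move away from $p$ by the factor $1/r_u$ at each step, on alternating sides. The last two of them in $[p-b,p+b]$ belong to $K$, lie on opposite sides of $p$, and have distance at least $r_u^2b$ from $p$. So one of these two satisfies $\ph(y_i)\ge t+\gamma$, where $\gamma:=|\ph'(p)|r_u^2b$. By Proposition \ref{prop:reduction}(i) and \eqref{eq:scaling}, $\ph(y_i)=\chi(\theta(y,r(y)))$ for some $r(y)\le r_u^i\Delta$. Since $i\to\f$ as $y\to p$, this proves $(*)$ for $p$.

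For a general $p'\in P(t)$, write $p=g_j(z)$ and $p'=g_{j'}(z)$. By \eqref{eq:alternative}, the similarity $g:=g_j\circ g_{j'}^{-1}$ maps a neighborhood of $p'$ in $K$ onto a neighborhood of $p$ in $K$. Since $\mu$ is a multiple of $\mathcal H^s|_K$, we have $\theta(y,r)=\theta(g(y),|g'|r)$ for $y$ near $p'$ and small $r$. So $(*)$ passes from $p$ to $p'$.

Now let $\ell(x)=t$. A subsequence of the orbit of $x$ converges to some $p'\in P(t)$. If the orbit never hit $p'$, then $(*)$, \eqref{eq:scaling} and \eqref{eq:chi} would give $\ell(x)=\chi(\Theta(x))\ge t+\gamma$. Hence $\ell^{-1}(t)\subseteq\bigcup_mT^{-m}P(t)$ is countable, and $t$ is isolated by Proposition \ref{prop:topology}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{main:topology}, \ref{main:dimension} and \ref{main:level}]
Take $\ph$ from Proposition \ref{prop:reduction}. The map $\chi$ is a diffeomorphism of $(0,\f)$ onto a half-line, and
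\[
\chi(D)=\Ga,\quad\chi(d)=t^*,\quad L(z)=\ell^{-1}(\chi(z)),\quad S(z)=\{\ell\le\chi(z)\},\quad\chi(E)=\wE.
\]
So Theorem \ref{main:dimension} follows from Propositions \ref{prop:level} and \ref{prop:staircase}. Theorem \ref{main:level} follows from these and Proposition \ref{prop:bifurcation}.

The null set $D$ is compact by Proposition \ref{prop:topology}, and all points of the Cantor set $E\ni d$ are accumulation points of $D$. Theorem \ref{main:topology}(i) is contained in Proposition \ref{prop:topology}. If some $f_i$ reverses orientation, Theorem \ref{main:topology}(ii) follows from Proposition \ref{prop:isolated}. If none does, but $K$ is invariant under a reflection $\sigma$, we first replace $f_1$ by $f_1\circ\sigma$. This changes neither $K$ nor $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:sharp}]
We prove the inequality in (i). The other statements are established in the three examples below.

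Assume the open set condition and $s<1$. Then \eqref{eq:regular} still holds and $\mu$ is still a multiple of $\mathcal H^s|_K$ (see \cite{Hut}). By Schief \cite{Schief}, the open set $O$ in the condition can be chosen to meet $K$. Fix a word $c$ with $K_c\subset O$, and let $U:=\{cu:u\in\A^n\}$. The system $\{f_u:u\in U\}$ is strongly separated, since its attractor $K^U$ lies in $K_c\subset O$. For $\al<s$ we have $\sum_{u\in U}r_u^\al=r_c^\al(\sum_ir_i^\al)^n\to\f$, so $\dim_HK^U\to s$ as $n\to\f$.

Fix $\Delta'\in(0,1)$ with $\Delta'\le\dist(K_c,\R\setminus O)$. Since $K\cap f_u(O)=f_u(K\cap O)$, the identity \eqref{eq:scaling} holds for $u\in U^*$, $y\in K^U$ and $r\le\Delta'$. Lemma \ref{lem:annulus} uses only \eqref{eq:regular}. So the proof of Proposition \ref{prop:reduction} applies with the centers restricted to $K^U$, and with $\Delta'$ and $\min_{u\in U}r_u$ in place of $\Delta$ and $\rmin$. It shows that, on $K^U$, $\chi\circ\Theta$ is the function $\ell$ associated with the system $\{f_u:u\in U\}$ and some tame function. Proposition \ref{prop:top} for this system gives $\dim_HD\ge\dim_HK^U$.
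\end{proof}

\begin{example}[An interval in $D^*$]
Let
\[
f_1(x)=\frac x{25},\qquad f_2(x)=\frac{x+1}{25},\qquad f_3(x)=\frac{9x+16}{25}.
\]
The open set condition holds with $O=(0,1)$, we have $s=1/2$, and the weights are $\frac15,\frac15,\frac35$. The pieces $K_1$ and $K_2$ touch at $1/25$. We show that $D^*\supseteq[1.719,1.727]$.

\emph{Step 1: one-sided bounds.} For $v\le1$ we have $\mu[0,\frac v{25}]=\frac15\mu[0,v]$ and $\mu[1-\frac{9v}{25},1]=\frac35\mu[1-v,1]$. Since $\mu[0,\frac2{625}]=\frac2{25}$ and $\mu[1-\frac{81}{625},1]=\frac9{25}$, these scaling relations give
\begin{equation}\label{eq:ex-lower}
\mu[0,v]\ge v\quad(0\le v\le\tfrac2{25}),\qquad\mu[1-v,1]\ge v\quad(0\le v\le\tfrac9{25}).
\end{equation}
Next we claim that, for all $v\ge0$,
\begin{equation}\label{eq:ex-upper}
\mu[0,v]\le\sqrt{2v},\qquad\mu[1-v,1]\le\sqrt v.
\end{equation}
By scaling, the second bound need only be checked on $[\frac9{25},1]$. There the measure equals $\frac35$ if $v\le\frac{23}{25}$, and otherwise it is at most $v$ by \eqref{eq:ex-lower}. The first bound need only be checked on $[\frac1{25},1]$, and it is clear for $v\ge\frac2{25}$. For $v=(1+y)/25$ with $0\le y\le1$ it reads $1+\mu[0,y]\le\sqrt{2(1+y)}$. This holds because $\mu[0,y]\le\frac25$ if $y\le\frac{16}{25}$, and otherwise $\mu[0,y]\le y$ by \eqref{eq:ex-lower}.

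\emph{Step 2: the best ball near the touching point.} Put $b:=\frac{16}{25}$ and
\[
\gamma(v):=\frac{2+\sqrt v}{\sqrt{2(v+b)}}.
\]
This function decreases for $v\ge b^2/4$, with $\gamma(0.72)=1.7271\ldots$ and $\gamma(0.75)=1.7189\ldots$. Suppose $\la=25^n(9/25)^j\in[0.72,0.75]$ for some integers $n,j\ge1$. Let $m\ge0$, let $w$ be the word $1^m\,2\,1^n\,3$, and let $y:=f_w(0)$. We claim that
\begin{equation}\label{eq:ex-max}
\max_{r>0}\theta(y,r)=\gamma(\la),\qquad\text{attained at }r=25^{-m-n-1}(b+\la).
\end{equation}
If $r\ge9y/16$, then $\theta(y,r)\le\sqrt{1+y/r}\le5/3$ by \eqref{eq:ex-upper}. Smaller balls lie in $f_1^m([0,\frac2{25}])$. Rescale them by $(f_1^m\circ f_2\circ f_1^n)^{-1}$ and multiply the measure by $5^{m+n+1}$; call the resulting measure $\nu$. The center becomes $b$, the touching point becomes $0$, and the density becomes $\vartheta(r):=\nu[b-r,b+r]/\sqrt{2r}$, where $b+r\le25^n$.

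By \eqref{eq:ex-upper}, $\nu[0,v]\le\sqrt{2v}$ and $\nu[-v,0]\le\sqrt v$ for $v\le25^n$. Moreover $\nu=\mu$ on $[0,1]$, and $\nu[0,v]=2$ for $2\le v\le16$. On $[-\la,0]$, the measure $\nu$ is a copy of $\mu$ of total mass $\sqrt\la$.

For $r\le\frac9{25}$ the left half of the ball is empty and $\vartheta(r)\le1$. For $\frac9{25}\le r\le b$ we have $\vartheta(r)\le\sqrt{1+b/r}\le5/3$. For $r\ge b$,
\[
\vartheta(r)\le\psi(b/r),\qquad\psi(\xi):=\sqrt{1+\xi}+\sqrt{(1-\xi)/2},
\]
and $\psi$ is concave with maximum at $1/3$. Hence $\vartheta(r)\le\psi(b)<1.705$ if $b\le r\le1$, and $\vartheta(r)\le\psi(1/24)<1.713$ if $r\ge16-b$. In the remaining range $1\le r\le16-b$, put $v:=r-b$. There are three cases.
\begin{itemize}
\item If $v\le\frac{23}{25}\la$, then $\nu[-v,0]\le\frac35$, so $\vartheta(r)\le\sqrt{1+b}+\frac3{5\sqrt2}<1.705$.
\item If $\frac{23}{25}\la\le v\le\la$, then $\nu[-v,0]\le v/\sqrt\la$ by \eqref{eq:ex-lower}, so $\vartheta(r)\le(2+v/\sqrt\la)/\sqrt{2(v+b)}$. This bound increases with $v$ because $v+2b>2\sqrt\la$, so it is at most $\gamma(\la)$.
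\item If $v\ge\la$, then $\vartheta(r)\le\gamma(v)\le\gamma(\la)$.
\end{itemize}
Finally $\vartheta(b+\la)=\gamma(\la)$, since $2b+\la\ge2$. This proves \eqref{eq:ex-max}.

\emph{Step 3: construction of points.} The numbers $25^n(9/25)^j$ are dense in $(0,\f)$, because $\log25/\log(25/9)$ is irrational. Given any $\la\in[0.72,0.75]$, choose numbers $\la_i=25^{n_i}(9/25)^{j_i}$ in this interval that converge to $\la$. Let $w_i:=1^i\,2\,1^{n_i}\,3$, let $x^{(i)}$ be the point with coding $w_iw_{i+1}\dots$, and let $x:=x^{(1)}$.

For $i\ge2$ the word $u:=w_1\dots w_{i-1}$ ends in $3$, so $f_u((-\frac12,1))$ meets $K$ only in $K_u$. As $x^{(i)}\le\frac1{25}$, we obtain
\[
\theta(x,r_ur)=\theta(x^{(i)},r)\qquad\text{for }r_{w_i}/2\le r\le1/2.
\]
As $i$ varies, these radii $r_ur$ cover all small radii. In the range above, $|x^{(i)}-f_{w_i}(0)|\le25^{-i-1}r_{w_i}\le25^{-i}r$. The range also contains the optimal radius of \eqref{eq:ex-max} for $w_i$, as well as its double. So the maximum of $\theta(x^{(i)},r)$ over this range differs from $\gamma(\la_i)$ by a factor of at most $1+25^{-i}$. Hence $\Theta^*(x)=\gamma(\la)$, and $D^*\supseteq[\gamma(0.75),\gamma(0.72)]$.
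\end{example}

\begin{example}[A dimension drop in the plane]
Let $K=C_{1/16}\times C_{1/16}$, generated by four maps of ratio $1/16$, so that $s=1/2$. Balls are Euclidean. For $x\in K$ put $R_n:=\dist(x,K\setminus K_{x|n})$.

Rescale $K_{x|(n-1)}$ to $K$. By symmetry we may assume that $x$ becomes a point $y=(y_1,y_2)\in[0,\frac1{16}]^2$. Then $R_n$ becomes $R:=\frac{15}{16}-\max\{y_1,y_2\}\ge\frac78$, and $\mu(B(y,R))=\frac14$. Let $z$ be a point of another first-level piece with $|z-y|=R$. For $0<\zeta\le\sqrt2$, let $j\ge1$ be the least integer with $\sqrt2\cdot16^{-j}<\zeta$. The cylinder of level $j$ containing $z$ lies in $B(z,\zeta)$ and has measure $4^{-j}\ge\frac14(\zeta/\sqrt2)^{1/2}$. Since $2R>\sqrt2$,
\[
\mu(B(y,R+\zeta))\ge\tfrac14\big(1+\zeta/\sqrt2\big)\ge\tfrac14\sqrt{1+\zeta/R},
\]
that is, $\theta(y,R+\zeta)\ge\theta(y,R)$. From the radius $\sqrt2$ up to the rescaled radius $R_{n-1}$, the measure of the ball is constant and the density decreases. So the minimum of $\theta(x,\cdot)$ on $[R_n,R_{n-1}]$ is attained at an endpoint, and $\Theta_*(x)=\liminf_n\theta(x,R_n)$. Therefore $D_*$ is contained in the compact set
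\[
\Big\{\tfrac14\big(\tfrac{15}8-2t\big)^{-1/2}:t\in C_{1/16}\cap\big[0,\tfrac1{16}\big]\Big\},
\]
which has dimension $1/4$.
\end{example}

\begin{example}[A single isolated point]
Let $f_1(x)=x/9$ and $f_2(x)=(4x+5)/9$. Then $s=1/2$ and the weights are $\frac13,\frac23$. Here $\dist(K_u,K\setminus K_u)\ge r_u$, so \eqref{eq:scaling} holds for all $r\le1$, and
\[
\Theta_*(x)=\liminf_{n\to\f}\ \min\{\theta(T^nx,r):r_{x_{n+1}}\le r\le1\}.
\]
For $y=T^nx\in K_2$ this minimum is at least $\sqrt2/3$. For $y\in K_1$ put $R:=\frac59-y\ge\frac49$. The ball $B(y,r)$ has measure $\frac13$ for $\frac19\le r\le R$, and measure $1$ for $r\ge R+\frac49$. In between, the bound $\mu[0,v]\ge v/3$ for $0\le v\le1$ gives
\[
\mu(B(y,R+\zeta))\ge\tfrac13\big(1+\tfrac32\zeta\big)\ge\tfrac13\sqrt{1+\zeta/R}.
\]
So the minimum equals $\frac13(2R)^{-1/2}\le\sqrt2/4$. Thus, if the coding of $x$ contains infinitely many $1$'s, then
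\[
\Theta_*(x)=\tfrac13\Big(\tfrac{10}9-2\liminf_{n\to\f}T^nx\Big)^{-1/2}\le\sqrt2/4.
\]
All other points end in $2^\f$. They share one lower density, which is at least $\sqrt2/3$ and hence isolated in $D_*$.

By Theorem \ref{main:topology}(i), any further isolated value would have a countable level set containing a periodic point $u^\f\ne2^\f$. Replace some copies of $u$ in $u^\f$ by the word $2^{|u|}$, leaving arbitrarily long runs of $u$ intact. The order on $K$ is lexicographic, so no point of the orbit decreases, and $\liminf_nT^nx$ is unchanged. This gives uncountably many points with the same lower density, a contradiction.
\end{example}

\begin{thebibliography}{99}

\bibitem{AK}
P.~Allaart and D.~Kong.
\newblock Density spectrum of Cantor measure.
\newblock arXiv:2008.04474.

\bibitem{AS}
E.~Ayer and R.~S. Strichartz.
\newblock Exact Hausdorff measure and intervals of maximum density for Cantor sets.
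\newblock {\em Trans. Amer. Math. Soc.}, 351(9):3725--3741, 1999.

\bibitem{CMM}
A.~Cerqueira, C.~Matheus, and C.~G. Moreira.
\newblock Continuity of Hausdorff dimension across generic dynamical Lagrange and Markov spectra.
\newblock {\em J. Mod. Dyn.}, 12:151--174, 2018.

\bibitem{EKM}
M.~Elekes, T.~Keleti, and A.~M\'ath\'e.
\newblock Self-similar and self-affine sets: measure of the intersection of two copies.
\newblock {\em Ergodic Theory Dynam. Systems}, 30(2):399--440, 2010.

\bibitem{FHW}
D.-J. Feng, S.~Hua, and Z.-Y. Wen.
\newblock The pointwise densities of the Cantor measure.
\newblock {\em J. Math. Anal. Appl.}, 250(2):692--705, 2000.

\bibitem{Hof}
F.~Hofbauer.
\newblock Piecewise invertible dynamical systems.
\newblock {\em Probab. Theory Related Fields}, 72:359--386, 1986.

\bibitem{Hut}
J.~E. Hutchinson.
\newblock Fractals and self-similarity.
\newblock {\em Indiana Univ. Math. J.}, 30(5):713--747, 1981.

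\bibitem{KS}
H.~Kaneko and W.~Steiner.
\newblock Markoff--Lagrange spectrum of one-sided shifts.
\newblock arXiv:2310.05454.

\bibitem{KLY}
D.~Kong, W.~Li, and Y.~Yao.
\newblock Pointwise densities of homogeneous Cantor measure and critical values.
\newblock {\em Nonlinearity}, 34:2350--2380, 2021.

\bibitem{LM}
D.~Lind and B.~Marcus.
\newblock {\em An introduction to symbolic dynamics and coding}.
\newblock Cambridge University Press, Cambridge, 1995.

\bibitem{MW}
R.~D. Mauldin and S.~C. Williams.
\newblock Hausdorff dimension in graph directed constructions.
\newblock {\em Trans. Amer. Math. Soc.}, 309(2):811--829, 1988.

\bibitem{MV}
C.~G. Moreira and C.~C. Silva Villamil.
\newblock Concentration of dimension in extremal points of left-half lines in the Lagrange spectrum.
\newblock arXiv:2309.14646.

\bibitem{Raith}
P.~Raith.
\newblock Continuity of the Hausdorff dimension for invariant subsets of interval maps.
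\newblock {\em Acta Math. Univ. Comenian.}, 63(1):39--53, 1994.

\bibitem{Schief}
A.~Schief.
\newblock Separation properties for self-similar sets.
\newblock {\em Proc. Amer. Math. Soc.}, 122(1):111--115, 1994.

\bibitem{WWX}
J.~Wang, M.~Wu, and Y.~Xiong.
\newblock On the pointwise densities of the Cantor measure.
\newblock {\em J. Math. Anal. Appl.}, 379(2):637--648, 2011.

\end{thebibliography}

\end{document}
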